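\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\f}{\varphi}
\newcommand{\tp}{\overline}

\DeclareMathOperator{\ak}{AK}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Automorphisms of Danielewski surfaces by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crachiola's theorems on the automorphisms,
exponential maps and isomorphism classes of the algebras
$\K[X,Y,Z]/(X^nY-Z^2-h(X)Z)$, where $\K$ is any field, $n\geq 2$ and
$h(0)\neq 0$. The tools are leading monomials and division with
remainder in one variable.
\end{abstract}
\maketitle

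\section{Introduction}

We work over an arbitrary field $\K$ of characteristic $p\geq 0$, with
multiplicative group $\K^*$. Algebras are commutative and unital, and
homomorphisms are $\K$-linear. We write $A^{[1]}$ for a polynomial ring
in one variable over a ring $A$.

The automorphisms of an affine surface are usually hard to find. Even
for the plane, the answer is a substantial theorem of Jung and van der
Kulk \cite{jung,kulk}. The task becomes much easier when the surface
has exactly one fibration by lines, since every automorphism must then
respect it. The difficulty is to prove that there is no second
fibration.

This is the situation for the algebras
\[
R=\K[X,Y,Z]/(X^nY-Z^2-h(X)Z),\qquad n\geq 2,\quad h(0)\neq 0,
\]
which originate in Wlodzimierz Danielewski's counterexample to
cancellation \cite{danielewski}. Over the complex numbers, J\"orn
Wilkens \cite{wilkens} classified them up to isomorphism, and Leonid
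Makar-Limanov \cite{ML2} used locally nilpotent derivations to find the
automorphisms of the related surfaces $x^ny=P(z)$. Anthony Crachiola
\cite{crachiola} treated $R$ over every field. He determined its
exponential maps, showing that each nontrivial one has ring of
invariants $\K[x]$, and deduced the automorphism group and the
isomorphism classes. His proof develops the theory of iterative higher
derivations, applies the homogenization theorem of Derksen, Hadas and
Makar-Limanov \cite{DHML} to two successive filtrations, and divides
into cases by the parity of $n$ and by the characteristic.

Later proofs cover larger classes of surfaces. Adrien Dubouloz and
Pierre-Marie Poloni \cite{DP} use projective completions and a
criterion of Gizatullin. The shortest argument we know in arbitrary
characteristic is that of Neena Gupta and Sourav Sen \cite[\S3.1]{GS},
where the case analysis is replaced by the observation that a certain
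curve is not normal. Debojyoti Saha \cite{saha} follows a similar route
for the surfaces $f(x)y=P(x,z)$. Both of these papers quote the
homogenization theorem, and also the theorem that a domain with a
nontrivial exponential map becomes a polynomial ring after
localization.

In this paper we prove Crachiola's theorems without either of those
results, and without derivations, associated graded rings or normality.
A second fibration would make a localization of $R$ into a polynomial
ring in a new variable. Long division in that variable then forces
every nonzero element of $R$ to have even degree in $z$, which is
absurd. This argument is the same for every field and every $n\geq2$,
and it occupies Lemma~\ref{L:division} and Theorem~\ref{T:unique}. The
automorphisms and isomorphisms follow by comparing three coefficients,
much as in \cite{crachiola}. Exponential maps come last, as
automorphisms over the field $\K(U)$. No result from the literature is
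assumed. We do not revisit the isomorphism of cylinders discussed in
\cite{crachiola}, on which these theorems do not depend.

The main idea is borrowed from Saunders MacLane's key polynomials
\cite{maclane}. Lemma~\ref{L:division} is a special case of a known
fact about valuations on a polynomial ring, and its proof is the one
found in Enric Nart's paper \cite[\S4.1]{nart}. Related reasoning with
leading forms appears in Makar-Limanov's proof of the Jung--van der
Kulk theorem as simplified by Warren Dicks \cite{dicks}. For the plane,
additive group actions are deduced from automorphisms by Shigeru Kuroda
\cite{kuroda}. Our contribution is the use of this division argument to
prove that the fibration of $R$ is unique.

\section{Methods}

\subsection*{Leading monomials}

Let $x,z$ be indeterminates. The \emph{leading monomial} of a nonzero
$r\in\K(x)[z]$ is $\tp r=x^iz^j$, where $j=\deg_z(r)$ and $i$ is the
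degree of the coefficient of $z^j$ in $r$. (The degree of a rational
function is that of its numerator minus that of its denominator.) We
order monomials by comparing $j$ first and then $i$. Two rules follow
at once.
\begin{itemize}
\item[(i)] $\tp{rs}=\tp r\,\tp s$.
\item[(ii)] A sum of elements with pairwise distinct leading monomials
is nonzero, and its leading monomial is the largest of theirs.
\end{itemize}

Given integer weights $w(x)$ and $w(z)$, define the \emph{weight} of
$r\ne0$ to be the weight of its leading monomial:
\[
w(r)=i\,w(x)+j\,w(z)\quad\text{if }\tp r=x^iz^j.
\]
Then $w(rs)=w(r)+w(s)$, and elements of different weights have
different leading monomials. The weights play no part in selecting
$\tp r$, so $w$ need not be a degree function.

\subsection*{Line fibrations and long division}

Let $A$ be a domain over $\K$. We call $u\in A$ a \emph{line fibration}
of $A$ if $u$ is transcendental over $\K$ and
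\[
(\K[u]\setminus 0)^{-1}A=\K(u)[v]
\]
for some $v$ transcendental over $\K(u)$. Isomorphisms carry line
fibrations to line fibrations.

\begin{lemma}\label{L:division}
Let $A$ be a $\K$-subalgebra of $\K(x)[z]$ containing $x$, and let $u$
be a line fibration of $A$ with $\tp u=x^az^b$, $b>0$. Set $w(x)=b$ and
$w(z)=-a$. Then there is an element $t\in A$ of positive weight such
that every nonzero $r\in A$ satisfies a relation
\begin{equation}\label{E:division}
\tp g\,\tp r=\tp c\,\tp t^{\,e},
\end{equation}
where $e\geq 0$ is an integer and $g,c\in A\setminus 0$ have weight
$0$. In particular, $w(r)=e\,w(t)\geq 0$.
\end{lemma}

\begin{proof}
The leading monomial of a nonzero element of $\K[u]$ is a power of
$\tp u$, so its weight is $0$. Among the elements of $A\setminus0$ of
nonzero weight, $x$ being one of them, choose $t$ of least degree in
$v$. This degree is positive, because a quotient of nonzero elements of
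$\K[u]$ has weight $0$.

Divide $r$ repeatedly by $t$ in $\K(u)[v]$, and clear denominators.
This gives
\[
gr=c_0+c_1t+\cdots+c_lt^l,
\]
where $g\in\K[u]\setminus0$, $c_i\in A$ and $\deg_v(c_i)<\deg_v(t)$. By
the choice of $t$, each nonzero $c_i$ has weight $0$. The nonzero terms
$c_it^i$ therefore have distinct weights $i\,w(t)$, and hence distinct
leading monomials. Rule (ii) gives \eqref{E:division}. Taking $r=x$, we
get $b=e\,w(t)$, so $w(t)>0$.
\end{proof}

\section{Line fibrations of $x^ny=z^2+h(x)z$}

Let $R$ be as in the introduction, and let $x,y,z$ be the images of
$X,Y,Z$ in $R$.

\begin{lemma}\label{L:basis}
The substitution $y=x^{-n}(z^2+h(x)z)$ embeds $R$ in $\K(x)[z]$.
Moreover:
\begin{itemize}
\item[(a)] The elements $x^iy^jz^\varepsilon$ with $i,j\geq0$ and
$\varepsilon\in\{0,1\}$ form a $\K$-basis of $R$.
\item[(b)] Every nonzero $r\in R$ has leading monomial
$x^i\tp y^{\,j}z^\varepsilon$ for some such $i,j,\varepsilon$, where
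$\tp y=x^{-n}z^2$.
\item[(c)] The elements of $R$ of $z$-degree $0$ lie in $\K[x]$, and
those of $z$-degree $1$ lie in $\K[x]+\K[x]z$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements in (a) span $R$ because $z^2=x^ny-h(x)z$. Their images in
$\K(x)[z]$ have the pairwise distinct leading monomials
$x^{i-nj}z^{2j+\varepsilon}$. All the assertions now follow from rule
(ii).
\end{proof}

In particular, $R$ is a domain and $x$ is a line fibration of $R$, with
$v=z$.

\begin{theorem}\label{T:unique}
Every line fibration of $R$ belongs to $\K[x]$.
\end{theorem}

\begin{proof}
Suppose that $u\notin\K[x]$ is a line fibration. Then $\deg_z(u)>0$, so
Lemma~\ref{L:division} provides $w$ and $t$. Since $z^2=x^n\tp y$,
$w(y)\geq0$ and $n\geq2$, we have
\[
2w(z)=n\,w(x)+w(y)\geq 2w(x)>0.
\]
By Lemma~\ref{L:basis}(b), each nonzero $r\in R$ thus satisfies the
following alternative:
\[
\tp r\text{ is a power of }\tp y,\qquad\text{or}\qquad w(r)\geq w(x).
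\]
Elements of weight $0$ fall under the first case, and so have even
$z$-degree. Hence \eqref{E:division} gives
\begin{equation}\label{E:parity}
\deg_z(r)\equiv e\deg_z(t)\pmod 2,\qquad\text{where }e=w(r)/w(t).
\end{equation}

As $w(u)=0$, the monomial $\tp u$ is a positive power of $\tp y$, and so
$w(y)=0$. Therefore $t$, having positive weight, falls under the second
case: $w(t)\geq w(x)$. For $r=x$ the positive integer $e$ must then be
$1$, and \eqref{E:parity} shows that $\deg_z(t)$ is even. For $r=z$,
\eqref{E:parity} now reads $1\equiv0\pmod2$, a contradiction.
\end{proof}

\begin{example}
The hypothesis $n\geq2$ was used only to obtain $w(z)\geq w(x)$. For
$n=1$ the element $u=y$ is a line fibration, with $v=z$. In that case
$w(x)=2$, $w(z)=1$, and one may take $t=z$.
\end{example}

\section{Automorphisms of $x^ny=z^2+h(x)z$}

Let $T$ be the involution of $R$ which fixes $x$ and $y$ and sends $z$
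to $-z-h(x)$. To treat automorphisms and isomorphisms together, we take
a second algebra $R_1$ of the same kind, with data $n_1,h_1$,
generators $x_1,y_1,z_1$ and involution $T_1$.

\begin{lemma}\label{L:iso}
If $\alpha:R_1\to R$ is an isomorphism, then $n_1=n$, and either
$\alpha$ or $\alpha T_1$ is given by
\[
x_1\mapsto\mu x,\qquad z_1\mapsto\lambda z+x^nf(x),
\]
where $\lambda,\mu\in\K^*$, $f\in\K[x]$ and
$h_1(\mu x)\equiv\lambda h(x)\pmod{x^n}$. Conversely, if $n_1=n$, then
any such $\lambda,\mu,f$ define an isomorphism.
\end{lemma}

\begin{proof}
Identify $R_1$ with $R$ by means of $\alpha$. Theorem~\ref{T:unique},
applied to both presentations, gives $\K[x_1]=\K[x]$. So $x_1=\mu x+c$
with $\mu\in\K^*$ and $c\in\K$. Localizing, we get
$\K(x)[z_1]=\K(x)[z]$, so $z_1$ has $z$-degree $1$. By
Lemma~\ref{L:basis}(c), $z_1=\lambda z+q$ with $\lambda,q\in\K[x]$.
Symmetrically $z\in\K[x]+\K[x]z_1$, and therefore $\lambda\in\K^*$. The
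relation of $R_1$ becomes
\begin{equation}\label{E:relation}
x_1^{n_1}y_1=\lambda^2x^n\,y
+\lambda\bigl(2q+h_1(x_1)-\lambda h(x)\bigr)\,z
+q\bigl(q+h_1(x_1)\bigr).
\end{equation}
Since $y,z,1$ belong to a $\K[x]$-basis of $R$, each of the three
coefficients on the right is divisible by $x_1^{n_1}$ in $\K[x]$.

The first coefficient shows that $c=0$ and $n_1\leq n$. By symmetry,
$n_1=n$. In the third, $x$ cannot divide both factors because
$h_1(0)\neq0$, so $x^n$ divides $q$ or $q+h_1(x_1)$. Replacing $\alpha$
by $\alpha T_1$ replaces $(\lambda,q)$ by $(-\lambda,-q-h_1(x_1))$. We
may thus assume that $q=x^nf$ with $f\in\K[x]$. The second coefficient
then gives the congruence.

Conversely, the stated substitution is an isomorphism
$\K(x_1)[z_1]\to\K(x)[z]$ which takes $\K[x_1,z_1]$ onto $\K[x,z]$. By
the computation \eqref{E:relation}, it sends $y_1$ into
$\lambda^2\mu^{-n}y+\K[x,z]$. So it takes $R_1$ onto $R$.
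\end{proof}

The isomorphism classes can be read off from the lemma.

\begin{theorem}\label{T:iso}
The algebras $R_1$ and $R$ are isomorphic if and only if $n_1=n$ and
$h(x)\equiv\eta\,h_1(\mu x)\pmod{x^n}$ for some $\eta,\mu\in\K^*$. When
$h$ and $h_1$ have degree less than $n$, this congruence is an
equality.\qed
\end{theorem}

Taking $\lambda=\mu=1$ and $f=0$ in the lemma, we can reduce $h$ modulo
$x^n$ without changing $R$, $x$ or $z$. From now on we assume, as in
\cite{crachiola}, that $\deg(h)<n$. Put
\[
G=\{\mu\in\K^*\mid h(\mu x)=h(x)\}.
\]
For $f\in\K[x]$ and $\mu\in G$, Lemma~\ref{L:iso} provides automorphisms
\begin{align*}
E_f&:\quad x\mapsto x, & y&\mapsto y+(2z+h)f+x^nf^2, & z&\mapsto z+x^nf,\\
L_\mu&:\quad x\mapsto\mu x, & y&\mapsto\mu^{-n}y, & z&\mapsto z.
\end{align*}

\begin{theorem}\label{T:aut}
Every automorphism of $R$ is uniquely of the form
$E_fL_\mu T^\varepsilon$, where $f\in\K[x]$, $\mu\in G$ and
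$\varepsilon\in\{0,1\}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:iso} to $\alpha\in\Aut(R)$. Since $\deg(h)<n$, we
get $h(\mu x)=\lambda h(x)$. Evaluation at $x=0$ gives $\lambda=1$, so
$\mu\in G$, and $\alpha$ or $\alpha T$ equals $E_fL_\mu$. The
automorphism $E_fL_\mu T^\varepsilon$ sends $x$ to $\mu x$, and sends
$z$ to
\begin{equation}\label{E:cases}
z+x^nf\quad(\varepsilon=0),\qquad -z-h-x^nf\quad(\varepsilon=1).
\end{equation}
The term free of $z$ vanishes at $x=0$ in the first case only. So
$\alpha$ determines $\varepsilon$, $\mu$ and $f$.
\end{proof}

\begin{corollary}
$\Aut(R)\cong\K^{[1]}\rtimes(C_2\times G)$, where $C_2$ is the group of
order $2$. If $h$ is constant, then $G=\K^*$. Otherwise $G$ is the
cyclic group of $m$th roots of unity in $\K$, where $m$ is the largest
integer with $h\in\K[x^m]$.
\end{corollary}

\begin{proof}
Evaluating on $x$ and $z$, we find $E_fE_g=E_{f+g}$,
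$L_\mu L_\nu=L_{\mu\nu}$, $TL_\mu=L_\mu T$, $TE_fT=E_{-f}$ and
$L_\mu E_fL_\mu^{-1}=E_{\mu^nf(\mu x)}$. With the theorem, this gives
the semidirect product. Finally, $\mu\in G$ if and only if $\mu^i=1$
for every $x^i$ occurring in $h$.
\end{proof}

\section{Exponential maps of $x^ny=z^2+h(x)z$}

An \emph{exponential map} on $R$ is a homomorphism
$\f=\f_U:R\to R[U]$ which becomes the identity at $U=0$ and satisfies
$\f_S\f_U=\f_{S+U}$, with the convention $\f_S(U)=U$. Its ring of
invariants is $R^\f=\{r\in R\mid\f(r)=r\}$, and it is \emph{nontrivial}
if $R^\f\neq R$. The \emph{$\f$-degree} of $r$ is $\deg_U(\f(r))$. The
intersection of all the rings $R^\f$ is the AK (or Makar-Limanov)
invariant $\ak(R)$.

\begin{theorem}\label{T:exp}
The exponential maps on $R$ are exactly the maps determined by
$\f(x)=x$ and $\f(z)=z+x^nF(x,U)$, where
\[
F=f_0(x)U\quad\text{if }p=0,\qquad
F=\sum_{i=0}^jf_i(x)U^{p^i}\quad\text{if }p>0,
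\]
with arbitrary $j\geq0$ and $f_i\in\K[x]$. Such a map is nontrivial if
and only if $F\neq0$. In that case $R^\f=\K[x]$, and $z$ has minimal
positive $\f$-degree.
\end{theorem}

\begin{corollary}
$\ak(R)=\K[x]$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:exp}]
An exponential map $\f$ extends to a $\K[U]$-automorphism of $R[U]$
with inverse $\f_{-U}$, and hence to a $\K(U)$-automorphism of
$R\otimes_\K\K(U)$. This algebra is defined by the same equation as $R$
over the field $\K(U)$, so Theorem~\ref{T:aut} applies to it. Thus
$\f(x)=\mu x$ with $\mu\in\K(U)^*$, and $\f(z)$ has one of the forms
\eqref{E:cases} with $f=F\in\K(U)[x]$.

The elements $\f(x)$, $\f^{-1}(x)$ and $\f(z)$ lie in $R[U]$. By
Lemma~\ref{L:basis}(a) it follows that $\mu,\mu^{-1}\in\K[U]$ and
$F\in\K[x,U]$. In particular $\mu$ is constant. Setting $U=0$ shows
that $\mu=1$, and excludes the second form in \eqref{E:cases} because
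$h(0)\ne0$.

Applied to $z$, the law $\f_S\f_U=\f_{S+U}$ says that
\[
F(x,S+U)=F(x,S)+F(x,U).
\]
Equivalently, $(S+U)^d=S^d+U^d$ for each $U^d$ occurring in $F$. This
holds exactly when $d=1$, or when $p>0$ and $d$ is a power of $p$.
(If $d=p^il$ with $l>1$ prime to $p$, the coefficient of
$S^{p^i}U^{d-p^i}$ in $(S^{p^i}+U^{p^i})^l$ is $l\neq0$.) So $F$ has
the stated form.

Conversely, for any such $F$, the formulas for $E_f$ with $f=F$ define
a homomorphism $R\to R[U]$. It satisfies the two axioms on $x$ and $z$,
and therefore on $y$, since $x^ny=z^2+hz$ and $R[S,U]$ is a domain.

If $F=0$, then $\f$ is trivial. If $F\neq0$, write a nonzero $r\in R$
as $r(x,z)\in\K(x)[z]$. Then $\f(r)=r(x,z+x^nF)$ has $U$-degree
$\deg_z(r)\deg_U(F)$, where $\deg_U(F)>0$. Hence $z$ has minimal
positive $\f$-degree, and $R^\f=\K[x]$ by Lemma~\ref{L:basis}(c).
\end{proof}

\section{Remarks on more general surfaces}

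The proof of Theorem~\ref{T:unique} depends only on the leading
monomials of $R$, and it makes no use of the condition $h(0)\ne0$. It
extends with little change to
\[
A=\K[X,Y,Z]/(f(X)Y-P(X,Z)),
\]
where $\deg(f)=n\geq2$ and $P$ is monic of degree $d\geq2$ in $Z$.

Indeed, as in Lemma~\ref{L:basis}, $A$ embeds in $\K(x)[z]$ and its
leading monomials are the $x^i\tp y^{\,j}z^\varepsilon$ with
$i,j\geq0$ and $0\leq\varepsilon<d$, where now $\tp y=x^{-n}z^d$.
Suppose that $u\notin\K[x]$ is a line fibration, and apply
Lemma~\ref{L:division}. We have $d\,w(z)=n\,w(x)+w(y)>0$, so the
leading monomials of weight $0$ are powers of $\tp y$, and $w(y)=0$ as
before. Hence $w(t)\geq\min\{w(x),w(z)\}$, and \eqref{E:division} holds
with $e=1$ for $r=x$ or for $r=z$. In the first case $\tp t$, and with
it every leading monomial, lies in the group generated by $x$ and
$\tp y$. This fails for $z$ because $d\geq2$. In the second case every
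leading monomial lies in the group generated by $z$ and $\tp y$. This
fails for $x$ because $n\geq2$.

Thus every line fibration of $A$ lies in $\K[x]$, and isomorphisms
between such algebras respect this subring. The latter fact is obtained
in \cite{saha} by means of homogenization and the Abhyankar--Moh
theorem.

\begin{thebibliography}{99}

\bibitem{crachiola}
A.~J. Crachiola, \emph{On automorphisms of Danielewski surfaces},
J. Algebraic Geom. \textbf{15} (2006), 111--132; arXiv:math/0406415.

\bibitem{danielewski}
W.~Danielewski, \emph{On a cancellation problem and automorphism groups
of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{DHML}
H.~Derksen, O.~Hadas and L.~Makar-Limanov, \emph{Newton polytopes of
invariants of additive group actions}, J. Pure Appl. Algebra
\textbf{156} (2001), 187--197.

\bibitem{dicks}
W.~Dicks, \emph{Automorphisms of the polynomial ring in two variables},
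Publ. Sec. Mat. Univ. Aut\`onoma Barcelona \textbf{27} (1983), no.~1,
155--162.

\bibitem{DP}
A.~Dubouloz and P.-M. Poloni, \emph{On a class of Danielewski surfaces
in affine $3$-space}, J. Algebra \textbf{321} (2009), 1797--1812;
arXiv:math/0602549.

\bibitem{GS}
N.~Gupta and S.~Sen, \emph{On double Danielewski surfaces and the
cancellation problem}, J. Algebra \textbf{533} (2019), 25--43;
arXiv:1908.03403.

\bibitem{jung}
H.~W.~E. Jung, \emph{\"Uber ganze birationale Transformationen der
Ebene}, J. Reine Angew. Math. \textbf{184} (1942), 161--174.

\bibitem{kulk}
W.~van der Kulk, \emph{On polynomial rings in two variables}, Nieuw
Arch. Wisk. (3) \textbf{1} (1953), 33--41.

\bibitem{kuroda}
S.~Kuroda, \emph{The automorphism theorem and additive group actions on
the affine plane}, arXiv:1604.04070.

\bibitem{maclane}
S.~MacLane, \emph{A construction for absolute values in polynomial
rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

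\bibitem{ML2}
L.~Makar-Limanov, \emph{On the group of automorphisms of a surface
$x^ny=P(z)$}, Israel J. Math. \textbf{121} (2001), 113--123.

\bibitem{nart}
E.~Nart, \emph{Key polynomials over valued fields}, arXiv:1803.08406.

\bibitem{saha}
D.~Saha, \emph{On generalised Danielewski surfaces over fields of
arbitrary characteristic}, arXiv:2506.01457.

\bibitem{wilkens}
J.~Wilkens, \emph{On the cancellation problem for surfaces}, C. R. Acad.
Sci. Paris S\'er. I Math. \textbf{326} (1998), 1111--1116.

\end{thebibliography}

\end{document}
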